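\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\mb}{\overline m}
\newcommand{\ab}{\overline a}

\begin{document}

\title[Global solutions and blow-up for chemotaxis on networks]
{Global solutions and finite time blow-up for a chemotaxis hyperbolic-parabolic system on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cattaneo model of chemotaxis on a finite network, with Kedem--Katchalsky transmission conditions and nonhomogeneous boundary conditions. Global existence and convergence to equilibrium were known when all the data are small. We prove both, with a rate, when only the $L^1$ size of the cell data is small. The chemoattractant data are arbitrary on acyclic networks, and on networks with cycles we determine the directions in which they can be large. The remaining smallness assumption cannot be removed: for every sufficiently large mass there are smooth nonnegative cell data whose solution blows up in finite time.
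\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the semilinear hyperbolic-parabolic system
\begin{equation}\label{sys}
\left\{\begin{array}{l}
u_t+\lambda v_x=0,\\[3pt]
v_t+\lambda u_x=u\psi_x-\beta v,\\[3pt]
\psi_t=D\psi_{xx}+au-b\psi,
\end{array}\right.
\end{equation}
with $\lambda,\beta,D,b>0$ and $a\ge0$, on the arcs of a finite network. Here $u$ is a density of cells, $\lambda v$ is their flux and $\psi$ is the concentration of an attractant which they secrete. The cells moving to the right and to the left have densities $(u\pm v)/2$, so the biologically meaningful data are those with $|v_0|\le u_0$.

Models of this kind go back to \cite{Segel,GA}; see \cite{HS,GMNR} for their analysis on an interval or on the line. On networks, Guarguaglini and Natalini \cite{GN} proved global existence for small data and homogeneous boundary conditions, and stationary solutions were studied in \cite{G18}. Guarguaglini \cite{G} then allowed cells and attractant to enter through the exits of the network. Her main result, \cite[Theorem 6.1]{G}, gives global existence and convergence to a stationary solution, without a rate. It assumes that the network is acyclic, that at each node one arc communicates directly with all the others, and that the boundary data and the $H^1\times H^1\times H^2$ norm of the initial data are small. On networks with cycles, stationary solutions are found in \cite{G} only in special cases with no flux of cells.

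Much less is known for large data. The parabolic Keller--Segel system has global solutions in one dimension \cite{OY}. For \eqref{sys}, Bretti, Natalini and Ribot \cite{BNR} observed blow-up numerically, and pointed out that no rigorous result decides whether it really occurs. Hillen and Levine \cite{HL} constructed singular solutions of a different hyperbolic model, in which the signal does not diffuse. We know of no earlier proof of blow-up for \eqref{sys}.

We determine which hypotheses of \cite{G} are needed. Theorem \ref{global} gives global existence and convergence on every network through which the cells can travel. The rate is exponential if the boundary data converge exponentially. Smallness is required of the product of $\max a$ with the $L^1$ size of the cell data, inflow included, but not of any derivative, nor of $\psi_0$. The boundary data of $\psi$ must tend to a limit close to a linear space of \emph{balanced} data. This space contains all data if the network is acyclic. In every unbalanced direction the theorem fails for large data (Proposition \ref{unbal}).

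Theorem \ref{blow} shows that the smallness of the cell data cannot be dropped. On any network with $a\not\equiv0$, for any smooth $\psi_0$ and every sufficiently large mass, there are $C^\infty$ data with $|v_0|\le u_0$ whose solution blows up in finite time. The cells remain inside a single arc, so the result covers the interval and does not depend on the transmission conditions for $(u,v)$. In particular, blow-up does occur in the model of \cite{BNR}.

The first theorem rests on linear decay estimates in $L^1$ and $L^\infty$. For the decay in $L^2$ we perturb the energy, as is done for damped waves on networks in \cite{EK}. We then compare the system with its diagonal part, as in \cite{NRL}, and expand the latter along paths, as in \cite{CMS}.

For the second theorem we use that, at small scales, a primitive $m$ of $u$ nearly solves the hyperbolic Burgers equation $m_{tt}-m_{xx}=mm_x$. Blow-up for this equation is studied in \cite{E}. Its self-similar solutions in a backward light cone were computed by Ghoul, Liu and Masmoudi \cite{GLM}, and we start from their formula. Since $\psi$ propagates at infinite speed, we must also control the solution outside the cone. We continue the profiles across the cone with finite regularity and connect them to nonnegative data. We recover $C^\infty$ smoothness by letting the parameter of the profile tend slowly to infinity. The idea of correcting an approximate solution by integrating from the singularity is taken from works such as \cite{KST}.

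Section 2 states the problem, and Section 3 gives a continuation criterion for local solutions. Section 4 contains the linear estimates. Stationary solutions are constructed in Section 5 and global solutions in Section 6. Sections 7 and 8 are devoted to blow-up.

\section{Statement of the problem}

Let $\G$ be a finite connected graph with oriented arcs $I_i=(0,L_i)$, $i\in\M$, each joining two distinct vertices. An external vertex $e_j$, $j\in\mathcal J$, belongs to one arc only. The arcs meeting at an inner node $N_\nu$ are indexed by $\M^\nu$. The signs $\eta_j$ and $\delta_i^\nu$ equal $1$ if the arc ends at the vertex in question and $-1$ if it starts there.

A function on the network is a family $f=(f_i)$ of functions on the arcs. The spaces $L^p$, $H^k$, $W^{1,\infty}$ are products over the arcs, with no continuity at the nodes, and $\int f=\sum_i\int_{I_i}f_i$. The coefficients of \eqref{sys} are constant on each arc. We write $\ab=\max a_i$, $Z=(u,v)$ and $\|Z\|_p=\|u\|_p+\|v\|_p$.

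As in \cite{G}, the conditions for the cells are
\begin{equation}\label{bcv}
\eta_j\lambda v(e_j,t)=\cW_j(t),\qquad
\delta_i^\nu\lambda_iv_i=\sum_{k\in\M^\nu}\sigma_{ik}^\nu(u_i-u_k)\ \text{ at }N_\nu,
\end{equation}
and those for the attractant are
\begin{equation}\label{bcp}
(\eta_jD\psi_x+d_j\psi)(e_j,t)=\cP_j(t),\qquad
\delta_i^\nu D_i\psi_{ix}=\sum_{k\in\M^\nu}\alpha_{ik}^\nu(\psi_k-\psi_i)\ \text{ at }N_\nu.
\end{equation}
Here $d_j\ge0$, and the matrices $\sigma^\nu,\alpha^\nu$ are symmetric with nonnegative entries.

The data are \emph{admissible} if $Z_0\in H^1$, $\psi_0\in H^2$, $\cW\in W^{2,1}_{loc}([0,\infty))$, $\cP\in H^2_{loc}([0,\infty))$, and \eqref{bcv}, \eqref{bcp} hold at $t=0$. A \emph{solution} on $[0,T]$ satisfies \eqref{sys}, \eqref{bcv}, \eqref{bcp} and the initial conditions, with
\begin{gather*}
Z\in C([0,T];H^1)\cap C^1([0,T];L^2),\\
\psi\in C([0,T];H^2)\cap C^1([0,T];L^2)\cap H^1(0,T;H^1).
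\end{gather*}
Set $\langle f,h\rangle_\sigma=\sum_\nu\sum_{i<k}\sigma^\nu_{ik}(f_i-f_k)(h_i-h_k)(N_\nu)$. By \eqref{bcv},
\begin{equation}\label{green}
\int\lambda(vh)_x=\langle u,h\rangle_\sigma+\sum_j\cW_jh(e_j)\qquad\text{for }h\in H^1 .
\end{equation}
In particular the mass $\int u(t)$ equals
$$\mu(t):=\int u_0-\sum_j\int_0^t\cW_j(\tau)\,d\tau .$$

At each node, divide $\M^\nu$ into the classes of the equivalence relation generated by $\sigma_{ik}^\nu>0$. Let $\G_\sigma$ be the graph obtained by splitting $N_\nu$ into one vertex for each class. In Sections 4--6 we assume that
\begin{equation}\label{conn}
\G_\sigma\ \text{ is connected.}
\end{equation}
Without \eqref{conn}, and with $\cW=0$, each component conserves its own mass, so the total mass cannot determine the limit. The assumption in \cite{G} is that at each node there is $k$ with $\sigma_{ik}^\nu>0$ for all $i\ne k$. It implies $\G_\sigma=\G$.

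For $P\in\R^{\mathcal J}$, let $\Psi^P$ be the solution of $D\Psi_{xx}=b\Psi$ satisfying \eqref{bcp} with $\cP=P$. It exists and is unique by the Lax--Milgram theorem. We call $P$ \emph{balanced} if
\begin{equation}\label{bal}
\oint\lambda^{-1}\Psi^P_x\,dx=0\quad\text{along every cycle of }\G_\sigma .
\end{equation}
Equivalently, $\Psi^P_x=\lambda g_x$ for a function $g$ which is continuous on $\G_\sigma$. The balanced data form a linear space, which is all of $\R^{\mathcal J}$ if $\G_\sigma$ is acyclic.

\section{Local solutions}

We use \cite[Theorem 3.1]{G}: for admissible data there is a unique solution on some interval $[0,T]$. The time $T$ given by its proof depends only on the network, the coefficients, and upper bounds for the norms of $Z_0$, $\psi_0$, $\cW|_{(0,1)}$, $\cP|_{(0,1)}$ in the spaces above. We shall show that the $L^1$ norm of $Z$ controls the continuation of this solution.

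For a bounded function $c$, consider the linear system
\begin{equation}\label{lin}
u_t+\lambda v_x=0,\qquad v_t+\lambda u_x=cu-\beta v+F,
\end{equation}
with the conditions \eqref{bcv}. The functions $u^\pm=u\pm v$ satisfy
\begin{equation}\label{riem}
(\pa_t\pm\lambda\pa_x)u^\pm=\tfrac12(\pm c-\beta)u^\pm+\tfrac12(\pm c+\beta)u^\mp\pm F .
\end{equation}
At a node, let $\Lambda=\mathrm{diag}(\lambda_i)$ and $(Lu)_i=\sum_k\sigma_{ik}^\nu(u_i-u_k)$. Then \eqref{bcv} says that the outgoing values $u_i-\delta_i^\nu v_i$ are obtained from the incoming values $u_i+\delta_i^\nu v_i$ by the matrix
\begin{equation}\label{scat}
2(\Lambda+L)^{-1}\Lambda-I .
\end{equation}
At $e_j$ the outgoing value is the incoming one minus $2\cW_j/\lambda$. Put $t_0=\min L_i/\lambda_i$.

\begin{lemma}\label{hyp}
For $1\le p\le\infty$ and $t\le T$, the solution of \eqref{lin}, \eqref{bcv} satisfies
$$\|Z(t)\|_p\le C\Big(\|Z(0)\|_p+\sup_{[0,t]}|\cW|+\int_0^t\|F\|_p\Big),\qquad C=C(T,\|c\|_\infty).$$
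If $\cW=0$ and $F=0$, the integral of $|u^\mp|$ along any segment of speed $\pm\lambda$ in $\{t\le t_0\}$ is at most $C\|Z(0)\|_1$.
\end{lemma}
\begin{proof}
For $t\le t_0$ a backward characteristic meets at most one vertex. Integration of \eqref{riem} therefore expresses $u^\pm(x,t)$ as a bounded linear combination of finitely many initial values, values of $\cW$, and integrals of the right-hand side along characteristics. Gronwall's lemma gives the estimate on $[0,t_0]$, and we iterate.

When $(x,t)$ runs along a segment of the opposite family, the backward characteristics move with nonzero speed. So the integral over the segment is at most $C\|Z(0)\|_1+C\int_0^{t_0}\|Z\|_1$.
\end{proof}

For $0<\omega\le\frac13\min b_i$ we use the notation
$$[f]_t=\sup_{0\le\tau\le t}e^{-\omega(t-\tau)}|f(\tau)|,\qquad [Z]_{p,t}=\big[\,\|Z\|_p\big]_t .$$
A source which is bounded in $L^1$ does not in general give a bound for $\psi_x$. It does here, because of the conservation law.

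\begin{lemma}\label{par}
Let $Z\in C([0,T];L^2)$ satisfy $u_t+\lambda v_x=0$ on each arc. Let $\psi\in H^1(0,T;L^2)\cap L^2(0,T;H^2)$ solve the third equation of \eqref{sys} with \eqref{bcp}. Then, with $C$ independent of $T$,
\begin{equation}\label{parest}
\|\psi(t)\|_{W^{1,\infty}}\le C\big(e^{-\omega t}\|\psi(0)\|_{W^{1,\infty}}+[\cP]_t+\ab\,[Z]_{1,t}\big).
\end{equation}
\end{lemma}
\begin{proof}
The operator $-D\pa_x^2+b$ with the homogeneous conditions \eqref{bcp} is self-adjoint, has form domain $H^1$, and is bounded below by $\min b_i$. Let $\mathcal T(t)$ be its semigroup. The spectral theorem and the inequality $\|f\|_\infty^2\le C\|f\|_2\|f\|_{H^1}$ give
$$\|\mathcal T(t)\|_{H^1\to L^\infty}\le Ce^{-2\omega t},\qquad \|\mathcal T(t)\|_{L^2\to L^\infty}\le Ct^{-1/4}e^{-2\omega t}.$$
By duality, $\mathcal T(t)$ maps measures to $L^\infty$ with norm at most $Ct^{-1/2}e^{-2\omega t}$. In the weak formulation, $\cP_j$ acts as a point source at $e_j$. So Duhamel's formula bounds $\|\psi(t)\|_\infty$ by the right-hand side of \eqref{parest}. By \eqref{bcp}, the same bound holds for $\psi_x$ at the ends of the arcs.

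On an arc, let $m$ be the primitive of $u$ with mean zero. Then $\|m\|_\infty\le\|u\|_1$. Also $m_t$ equals $-\lambda v$ minus its mean, so $\|m_t\|_1\le2\lambda\|v\|_1$. The function $r=\psi_x+am/D$ solves
$$r_t-Dr_{xx}+br=\frac aD(m_t+bm).$$
We bound the contribution of its initial and boundary values by the maximum principle for $e^{\omega t}r$. For the source we use that the Dirichlet heat kernel is at most $Ct^{-1/2}e^{-bt}$.
\end{proof}

\begin{prop}\label{cont}
If the maximal existence time $T$ is finite, then $\|Z(t)\|_1$ is unbounded on $[0,T)$.
\end{prop}
\begin{proof}
Otherwise $\psi_x$ is bounded by Lemma \ref{par}, and then $Z$ is bounded by Lemma \ref{hyp}. Let $\mathcal V=\sum_j\cW_j(t)\varphi_j(x)$ lift the boundary values of $v$, with $\varphi_j$ smooth and zero near the inner nodes. Put $y=\|u_t\|_2^2+\|(v-\mathcal V)_t\|_2^2+\|\psi_t\|_2^2$. In the energy identity for the time derivatives, the terms at the inner nodes have the good sign. Hence
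\begin{multline*}
y'+2\int D\psi_{xt}^2\le Cy+C\big(\|\psi_{xt}\|_2+|\cW'|+|\cW''|\big)y^{1/2}\\
+C|\cP'|\big(\|\psi_{xt}\|_2+y^{1/2}\big).
\end{multline*}
This is justified, in integrated form, by difference quotients in time. Gronwall's lemma bounds $y$. The equations then bound $\|Z\|_{H^1}+\|\psi\|_{H^2}$, and the solution continues beyond $T$.
\end{proof}

\section{A priori estimates}

Let $c=c(x)$ be bounded, and let $S(t)$ be the semigroup of \eqref{lin}, \eqref{bcv} with $F=0$, $\cW=0$. Let $S_0(t)$ be the semigroup obtained by deleting the terms $u^\mp$ in \eqref{riem}. We write $\|\cdot\|_p$ also for operator norms on $L^p$.

\begin{lemma}\label{diag}
For $1\le p\le\infty$ we have $\|S_0(t)\|_p\le C(1+t)^{|\M|}\|S_0(t)\|_2$. For every $n$, the operator $S(nt_0)-S_0(nt_0)$ is bounded from $L^1$ to $L^\infty$.
\end{lemma}
\begin{proof}
Parametrize the $2|\M|$ directed arcs by travel time, and place them side by side on a line. Following the characteristics, we find
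$$(S_0(t)f)(y)=\sum_hc_h(y)f(y+h),$$
where the shifts $h$ are distinct. A shift is determined by the first and last directed arcs of a path and by the number of times each arc is crossed. So there are at most $C(1+t)^{|\M|}$ shifts. If $f$ is the indicator function of a short interval, the terms have disjoint supports. Hence $\|c_h\|_\infty\le C\|S_0(t)\|_2$, which gives the first claim.

By Duhamel's formula, the value at a point of $(S(t_0)-S_0(t_0))Z_0$ is a finite sum of integrals of $u^\mp$ along segments of speed $\pm\lambda$, with bounded weights. By Lemma \ref{hyp}, $\mathcal R=S(t_0)-S_0(t_0)$ maps $L^1$ to $L^\infty$. Finally, writing $S=S(t_0)$ and $S_0=S_0(t_0)$,
\begin{equation}\label{tele}
S^n-S_0^n=\sum_{k=0}^{n-1}S^{n-1-k}\mathcal RS_0^k=\sum_{k=0}^{n-1}S_0^{n-1-k}\mathcal RS^k ,
\end{equation}
which gives the second claim.
\end{proof}

Now assume \eqref{conn} and fix a balanced datum $P^*$. Put $\Psi^*=\Psi^{P^*}$ and $c=\Psi^*_x=\lambda g_x$, with $g$ continuous on $\G_\sigma$. Let
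$$U^*=e^g\Big/\int e^g,\qquad \Pi Z=\Big(\int u\Big)(U^*,0).$$
The state $(U^*,0)$ is stationary and mass is conserved, so $S(t)\Pi=\Pi S(t)=\Pi$.

\begin{prop}\label{decay}
There is $\omega>0$ such that $\|S(t)-\Pi\|_p\le Ce^{-2\omega t}$ for $p=1,2,\infty$.
\end{prop}
\begin{proof}
Let $p=2$. By density we may take $Z_0\in H^1$ satisfying \eqref{bcv}, with $\int u_0=0$. With $y=e^{-g}u$, the second equation reads $e^{-g}(v_t+\beta v)+\lambda y_x=0$. By \eqref{green}, the energy $E=\frac12\int e^{-g}(u^2+v^2)$ satisfies
$$E'=-\mathcal D,\qquad \mathcal D=\int\beta e^{-g}v^2+\langle u,y\rangle_\sigma .$$
Since $g$ is continuous on $\G_\sigma$, the quantities $\langle u,y\rangle_\sigma$, $\langle u,u\rangle_\sigma$ and $\langle y,y\rangle_\sigma$ are comparable.

By \eqref{conn}, the form $\int\chi_x^2+\langle\chi,\chi\rangle_\sigma$ vanishes only on constants. By compactness it is coercive on the functions in $H^1$ with mean zero. Define such a function $\chi(t)$ by
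$$\int\chi_xh_x+\langle\chi,h\rangle_\sigma=\int uh\qquad\text{for all }h\in H^1 .$$
Then $\|\chi\|_{H^1}\le C\|u\|_2$. Since $\int u_th=\int\lambda vh_x-\langle u,h\rangle_\sigma$, we also have $\|\chi_t\|^2_{H^1}\le C\mathcal D$. Let $H=\int\lambda^{-1}e^{-g}v\chi_x$. Then $|H|\le CE$, and the choice $h=y$ gives
$$H'=-\int uy+\langle\chi,y\rangle_\sigma+\int\lambda^{-1}e^{-g}v(\chi_{xt}-\beta\chi_x)\le-\frac12\int e^{-g}u^2+C\mathcal D .$$
So $E+\ep H$ decays exponentially for small $\ep>0$.

Under $S_0$, the functions $e^{-g/2}u^\pm$ are transported with damping $\beta/2$. They satisfy the same vertex conditions as $u^\pm$, and these dissipate the $L^2$ norm by \eqref{green}. So $S_0(t)$ decays exponentially in $L^2$, and by Lemma \ref{diag} in every $L^p$.

For $p=1$, multiply the first sum in \eqref{tele} by $I-\Pi$ on the left. Use the decay of $S_0$ in $L^1$, the boundedness of $\mathcal R:L^1\to L^2$, and the case $p=2$. For $p=\infty$, multiply the second sum by $I-\Pi$ on the right, and use $\mathcal R:L^2\to L^\infty$. Lemma \ref{hyp} covers the times between multiples of $t_0$.
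\end{proof}

We fix such an $\omega$, with $\omega\le\frac13\min b_i$.

\begin{prop}\label{iss}
For $c=\Psi^*_x$ and $p=1,\infty$, the solution of \eqref{lin}, \eqref{bcv} satisfies
\begin{equation}\label{issest}
\|Z(t)\|_p\le C\Big(e^{-\omega t}\|Z(0)\|_p+[\cW]_t+|\mu(t)|+\omega\int_0^te^{-2\omega(t-\tau)}\|F\|_p\,d\tau\Big).
\end{equation}
\end{prop}
\begin{proof}
Take $0=\tau_0<\dots<\tau_n=t$ with steps equal to $1$, except for a possibly shorter last step. Let $Y_k$ be the value at $\tau_k$ of the solution with $F=0$ and boundary data $\cW$ which vanishes at $\tau_{k-1}$. By Lemma \ref{hyp}, $\|Y_k\|_p\le C\sup_{[\tau_{k-1},\tau_k]}|\cW|$. Moreover
$$Z(t)=S(t)Z(0)+\sum_kS(t-\tau_k)Y_k+\int_0^tS(t-\tau)(0,F(\tau))\,d\tau .$$
Apply $I-\Pi$ and Proposition \ref{decay}, and note that $\Pi Z(t)=\mu(t)(U^*,0)$.
\end{proof}

The last term in the parentheses of \eqref{issest} is at most $[F]_{p,t}$. Let $C_*\ge1$ be a constant valid in both \eqref{parest} and \eqref{issest}, and set
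\begin{equation}\label{delta}
\delta_0=\frac{\min\{1,\min U^*\}}{20\,C_*^4}.
\end{equation}
The numbers $\omega$ and $\delta_0$ depend only on the network, the coefficients and $P^*$.

\section{Stationary solutions on general networks}

\begin{theo}\label{stat}
Let \eqref{conn} hold and let $P^*$ be balanced. Assume that
$$\sum_jW_j=0,\qquad |P-P^*|\le\delta_0,\qquad \ab\,(|\mu_s|+|W|)\le\delta_0 .$$
Then there is exactly one stationary solution $(U,V,\Psi)$ with boundary data $W,P$, mass $\mu_s$ and $\ab\|U\|_1\le2C_*\delta_0$. If $\mu_s>0$ and $|W|\le\delta_0\mu_s$, then $U>0$.
\end{theo}
\begin{proof}
First let $F\in L^\infty$ be independent of time. We claim that \eqref{lin}, with $c=\Psi_x^*$, has a unique stationary solution with boundary data $W$ and mass $\mu_s$. Write it as $\mu_s(U^*,0)+(0,\mathcal V)+Z'$, where $\mathcal V$ lifts $W$ as in Proposition \ref{cont}. The generator of $S$ must then map $Z'$ to $(\lambda\mathcal V_x,\beta\mathcal V-F)$, which has mass $\sum W_j=0$. By Proposition \ref{decay}, the generator is invertible on the subspace of mass zero. This proves the claim. Put $N=|\mu_s|+|W|$. Letting $t\to\infty$ in \eqref{issest}, we get
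\begin{equation}\label{statest}
\|Z\|_p\le C_*(N+\|F\|_p),\qquad p=1,\infty .
\end{equation}

Given $U$, let $\Psi$ solve $-D\Psi_{xx}+b\Psi=aU$ with boundary data $P$. Let $\Gamma(U)$ be the first component of the solution above for $F=U(\Psi-\Psi^*)_x$. Suppose that $\ab\|U\|_1\le2C_*\delta_0$. Then \eqref{parest}, applied to the time-independent pair $(U,0)$, gives $\|(\Psi-\Psi^*)_x\|_\infty\le3C_*^2\delta_0$. For two such functions, the same estimates applied to the differences give
$$\|\Gamma(U_1)-\Gamma(U_2)\|_1\le5C_*^3\delta_0\|U_1-U_2\|_1\le\tfrac14\|U_1-U_2\|_1 .$$
This proves uniqueness. The set $\{\|U\|_1,\|U\|_\infty\le2C_*N\}$ is closed in $L^1$, and $\Gamma$ preserves it by \eqref{statest}. So $\Gamma$ has a fixed point.

If $|W|\le\delta_0\mu_s$, apply \eqref{statest} to $(U-\mu_sU^*,V)$, which has mass zero. We get $\|U-\mu_sU^*\|_\infty\le13C_*^4\delta_0\mu_s<\mu_s\min U^*$.
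\end{proof}

\section{Global solutions}

For $p=1,\infty$ we measure the cell data by
$$N_p=\|(u_0,v_0)\|_p+\sup_{t\ge0}|\cW(t)|+\sup_{t\ge0}|\mu(t)| .$$

\begin{theo}[Global existence]\label{global}
Let \eqref{conn} hold and let $P^*$ be balanced. Consider admissible data such that $\cW(t)\to W$, $\cP(t)\to P$ and $\mu(t)\to\mu_s$ as $t\to\infty$, where $|P-P^*|\le\delta_0$. There is $C_1\ge1$, depending on the data only through $\cP$ and $\|\psi_0\|_{W^{1,\infty}}$, with the following property. If
\begin{equation}\label{small}
\ab\,N_1\le\delta_0/C_1,
\end{equation}
then the solution is global and
\begin{equation}\label{bound}
\sup_{t\ge0}\|(u,v)(t)\|_p\le C_1N_p,\qquad p=1,\infty .
\end{equation}
Moreover, it converges to the stationary solution of Theorem \ref{stat}. With $C$ independent of $t$,
\begin{multline}\label{rate}
\|(u-U,v-V)(t)\|_\infty+\|\psi(t)-\Psi\|_{W^{1,\infty}}\\
\le C\big(e^{-\omega t}+[\cW-W]_t+[\cP-P]_t+[\mu-\mu_s]_t\big)\longrightarrow0 .
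\end{multline}
\end{theo}
\begin{proof}
The pair $Z$ solves \eqref{lin} with $c=\Psi_x^*$ and $F=u(\psi-\Psi^*)_x$. Let $\theta=\|(\psi-\Psi^*)_x\|_\infty$. As long as $\ab\|Z\|_1\le2\delta_0$, Lemma \ref{par} gives
$$\theta(t)\le C_*\big(e^{-\omega t}\|\psi_0-\Psi^*\|_{W^{1,\infty}}+[\cP-P^*]_t+2\delta_0\big).$$
So there are $\Theta$ and $t_1$, depending on the data only through $\cP$ and $\|\psi_0\|_{W^{1,\infty}}$, such that $\theta\le\Theta$ always and $\theta\le4C_*\delta_0$ for $t\ge t_1$. By \eqref{issest} and \eqref{delta}, $Y(t)=\sup_{[0,t]}\|Z\|_p$ satisfies
$$Y(t)\le C_*N_p+C_*\omega\Theta\int_0^{\min\{t,t_1\}}Y+\tfrac12Y(t).$$
Hence $Y\le C_1N_p$, with $C_1=2C_*\exp(2C_*\omega\Theta t_1)$. Under \eqref{small} this gives $\ab\|Z\|_1\le\delta_0$. By continuity, \eqref{bound} holds on the maximal interval of existence, which is $[0,\infty)$ by Proposition \ref{cont}.

Since $\mu$ is bounded, $\sum W_j=0$. So Theorem \ref{stat} applies. Put $\tilde Z=Z-(U,V)$ and $\tilde\psi=\psi-\Psi$. Then $\tilde Z$ solves \eqref{lin} with $F=\tilde u(\psi-\Psi^*)_x+U\tilde\psi_x$. Take $t_1$ as the initial time, and let $e(t)$ be the sum in parentheses on the right of \eqref{rate}. Estimates \eqref{parest} and \eqref{issest} give
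\begin{align*}
\big[\|\tilde\psi\|_{W^{1,\infty}}\big]_t&\le Ce(t)+C_*\ab\,[\tilde Z]_{1,t},\\
[\tilde Z]_{p,t}&\le Ce(t)+4C_*^2\delta_0[\tilde Z]_{p,t}+C_*\|U\|_p[\tilde\psi_x]_{\infty,t}.
\end{align*}
For $p=1$ we insert the first inequality in the second. The total coefficient of $[\tilde Z]_{1,t}$ on the right is at most $6C_*^3\delta_0<1/2$. So $[\tilde Z]_{1,t}\le Ce(t)$, and the bound for $\tilde\psi$ follows. The second inequality with $p=\infty$ completes the proof.
\end{proof}

\begin{rema}
The hypotheses of \cite[Theorem 6.1]{G} make $N_1$, $\sup|\cP|$ and $\|\psi_0\|_{W^{1,\infty}}$ small, and they imply the existence of the three limits. So that result is contained in the case $P^*=0$, which is available on every network satisfying \eqref{conn}. On an acyclic network we may take $P^*=P$, and then $\cP$ and $\psi_0$ can have any size.
\end{rema}

Since $\Psi^P$ does not depend on the speeds $\lambda_i$, condition \eqref{bal} fails for generic speeds as soon as $\Psi^P$ takes different values at the two ends of an arc of a cycle. We now show that this condition is needed.

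\begin{prop}\label{unbal}
Let $P$ be unbalanced. Take $\cW\equiv0$, $\cP\equiv kP$ and $\psi_0=\Psi^{kP}$, with $k$ sufficiently large. Then there is no $C_1$ such that \eqref{bound}, with $p=1$, holds for all admissible $Z_0$ which are small in $L^1$.
\end{prop}
\begin{proof}
Suppose that there is, and let $c=\Psi^{kP}_x$. Apply \eqref{bound} to $\ep Z_0$, divide by $\ep$ and let $\ep\to0$. By Lemmas \ref{hyp} and \ref{par}, $S(t)$ is bounded in $L^1$, uniformly in $t$.

If $f$ is supported in an interval of length $\ep$, then $S_0(nt_0)f$ is supported in a set of measure at most $C_n\ep$. By Lemma \ref{diag},
$$\|S_0(nt_0)f\|_1\le\|S(nt_0)f\|_1+C_n'\ep\|f\|_1 .$$
Splitting a general $f$ and letting $\ep\to0$, we see that $S_0$ is bounded too. So its generator has no eigenvalue with positive real part.

The eigenvalues are the zeros of $\Delta(z)=\det(I-\Sigma\mathcal E(z))$, where the matrices are indexed by the directed arcs $e$. Here $\Sigma$ describes the scattering at the vertices. The matrix $\mathcal E(z)$ is diagonal, with entries $\exp(-(z+\beta_e/2)\tau_e+k\gamma_e)$, where $\tau_e=L_e/\lambda_e$ and $\gamma_e$ is the oriented integral of $\Psi^P_x/(2\lambda)$ along $e$. Expanding the determinant gives a finite sum
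$$\Delta(z)=1+\sum_{\tau>0}c_\tau(k)e^{-\tau z}.$$
The coefficient $c_\tau$ collects the families of closed walks, without repeated directed arcs, of total travel time $\tau$.

Let $\tau_*$ be the least travel time of a cycle violating \eqref{bal}. A family with $\sum\gamma_e\ne0$ covers such a cycle. So the terms of $c_{\tau_*}$ which depend on $k$ come from single cycles, each taken in both orientations. All these terms are negative. Indeed, at a vertex of $\G_\sigma$ the matrix $\Lambda+L$ is an irreducible nonsingular M-matrix, so the off-diagonal entries of \eqref{scat} are positive. Hence $c_{\tau_*}(k)\to-\infty$ as $k\to\infty$.

Define $x_k$ by $\max_\tau|c_\tau(k)|e^{-\tau x_k}=1$. Then $x_k\to\infty$. Every sequence $k\to\infty$ has a subsequence along which $\Delta(x_k+z)$ converges to a nonconstant exponential polynomial tending to $1$ as $\mathrm{Re}\,z\to\infty$. The limit has a zero by Hadamard's theorem. By Hurwitz's theorem, $\Delta$ has a zero with positive real part for all large $k$, a contradiction.
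\end{proof}

\section{Approximate singular solutions}

We turn to large masses. Fix an interior point $x_*$ of an arc on which $a>0$. Take $(x-x_*)/\ep$ and $\lambda t/\ep$ as new variables, and $a\ep^2(u,v)/(\lambda D)$ and $\psi/\lambda$ as new unknowns, keeping the same letters. Write
\begin{equation}\label{pot}
u=m_x,\qquad v=-m_t,\qquad r=-\psi_x-m .
\end{equation}
With $\beta_\ep=\ep\beta/\lambda$, $b_\ep=\ep b/\lambda$ and $D_\ep=D/(\lambda\ep)$, system \eqref{sys} gives on this arc
\begin{align}
m_{tt}-m_{xx}&=(m+r)m_x-\beta_\ep m_t,\label{meq}\\
r_t-D_\ep r_{xx}+b_\ep r&=-m_t-b_\ep m.\label{req}
\end{align}
In this section we construct an approximate solution of the limit equation
\begin{equation}\label{burg}
m_{tt}-m_{xx}=mm_x .
\end{equation}
Solutions of wave equations will be $C^1$ functions satisfying them in distributions.

The singular time will be $t=1$. From now on functions are written in the variables $(x,s)$, and
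$$s=1-t,\qquad\rho=s+|x|,\qquad\xi=x-s,\qquad m^\pm=m_x\mp m_t .$$
Thus $m^\pm=u\pm v$. If $m$ is odd in $x$, then $m^+(x,s)=m^-(-x,s)$.

For $\kappa\ge2$ and $y\ge0$, set
$$Q(y)=(1+y)^\kappa(\kappa-y)+\gamma(y)|1-y|^\kappa(\kappa+y),\qquad
\gamma(y)=\begin{cases}1,&y\le1,\\5,&y>1,\end{cases}$$
and
$$f_\kappa(y)=2(\kappa+1)y+2(1-y^2)\frac{Q'(y)}{Q(y)},\qquad m_\kappa(x,s)=\frac1sf_\kappa\Big(\frac xs\Big),$$
where $f_\kappa$ is extended as an odd function. For $|y|<1$ these are, up to normalization, derivatives of profiles found in \cite{GLM}. The jump of $\gamma$ makes $m_\kappa$ bounded up to $s=0$ away from the origin.

\begin{lemma}\label{prof}
The function $m_\kappa$ solves \eqref{burg} and is of class $C^{1,1}_{loc}$ on $\{s\ge0\}\setminus\{(0,0)\}$, locally uniformly in $\kappa$. Both $m_\kappa$ and $\nabla m_\kappa$ have continuous $\kappa$-derivatives of all orders there. Moreover
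$$m_\kappa(s,s)=2(\kappa+1)/s,\qquad\pa_xm_\kappa(0,s)=2(\kappa^2-1)/s^2 .$$
\end{lemma}
\begin{proof}
Clearly $Q>0$ on $[0,\kappa]$. For $y>\kappa$, the function $\big(\frac{y+1}{y-1}\big)^\kappa\frac{y-\kappa}{y+\kappa}$ increases to $1$, so $Q>0$ there too. For $y\ne1$, each summand of $Q$ solves
$$(1-y^2)Q''+2(\kappa-1)yQ'-(\kappa+1)(\kappa-2)Q=0 .$$
It follows that
$$\big((y^2-1)f_\kappa\big)'=\tfrac12f_\kappa^2-2(\kappa^2-1).$$
The derivative of this identity is \eqref{burg}, and its value at $0$ gives $f_\kappa'(0)$.

Near $y=0$ the formula for $Q$ is even. Near $y=1$, $f_\kappa$ is a smooth function of $y$, $\kappa$ and $\gamma(y)|1-y|^\kappa$. For large $y$ we have $Q=y^{\kappa+1}\tilde Q(1/y)$, with $\tilde Q$ analytic, $\tilde Q(0)=4$ and $\tilde Q'(0)=0$. Hence $yf_\kappa(y)$ is analytic in $(1/y,\kappa)$. These facts give the stated regularity.
\end{proof}

The density $\pa_xm_\kappa$ changes sign. We next connect $m_2$ to nonnegative data, using $x$ as the evolution variable.

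\begin{lemma}\label{glue}
There exist $\xi_1\in(0,1/2)$, $R\ge4$ and a solution $m_*$ of \eqref{burg}, odd in $x$ and of class $C^1$ on $\{0\le s\le1\}\setminus\{(0,0)\}$, such that:
\begin{enumerate}
\item $m_*=m_2$ for $\rho\le\xi_1$, and $\nabla m_*=0$ for $\rho\ge R-1$;
\item at $t=0$ we have $m_*^\pm\ge0$ on $\R$, and $m_*^->0$ on $[0,1+\xi_1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work in $x\ge0$ with the coordinates $(\rho,\xi)$. The lines $t=0$ and $t=1$ are $\xi=\rho-2$ and $\xi=\rho$. We have $m^+=2m_\rho$ and $m^-=2m_\xi$, and \eqref{burg} becomes
\begin{equation}\label{null}
(m_\rho)_\xi=(m_\xi)_\rho=-\tfrac14m\,(m_\rho+m_\xi).
\end{equation}
With $X=2m_\rho+m^2/4$, an equivalent form is
\begin{equation}\label{mX}
2m_\rho=X-m^2/4,\qquad 4X_\xi=m\,(m^2/4-X).
\end{equation}

\emph{Step 1.} For $\xi\le0$ we have $m_2=6x/s^2$ and $m_2^\pm=6(s\mp2x)/s^3$. Choose $\xi_1>0$ so small that $m_2^->0$ on $\{\rho=3/2,\ -1/2\le\xi\le\xi_1\}$. Put $m=m_2$ on $\{\rho\le3/2,\ \xi\le\xi_1\}$. This region meets $t=0$ in $0\le x\le1/2$. There $m^+\ge0$ and $m^->0$, and at $x=1/2$ we have $m^+=0$, $m=3$.

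\emph{Step 2.} We add a thin layer $\xi_1\le\xi\le\xi_2$, $\rho\le3/2$, at the end of which
\begin{equation}\label{signs}
m>0,\qquad m_\rho\le0,\qquad m_\xi\ge0 .
\end{equation}
On $\xi=\xi_1$, with $\tau=s/\xi_1$, direct computation gives
$$m_2=\frac6{\xi_1}\,\frac{\tau^2+\tau-1}{\tau^3+3\tau+1},\qquad
X=X_0:=\frac3{\xi_1^2}\,\frac{\tau^4+2\tau^3+9\tau^2-2\tau+11}{(\tau^3+3\tau+1)^2}>0,$$
$$\frac{dX_0}{d\tau}=-\frac6{\xi_1^2}\,\frac{\tau^6+3\tau^5+15\tau^4-10\tau^3+30\tau^2-12\tau+34}{(\tau^3+3\tau+1)^3}<0 .$$
The last sign follows from $15\tau^2-10\tau+2>0$ and $28\tau^2-12\tau+34>0$.

Let $n(\rho)$ solve $2n'=X_0-n^2/4$, with $n(\xi_1)>2X_0^{1/2}$. The function $h=n^2/4-X_0$ satisfies $h'=-nh/4-X_0'$, so it stays positive. Hence $n>0$ and $n'<0$ on $[\xi_1,3/2]$. Also $n>m_2$, since $m_2$ solves the same equation on $\xi=\xi_1$.

We solve \eqref{mX} on $[\xi_1,3/2]\times[\xi_1,\xi_2]$, with $X=X_0$ on $\xi=\xi_1$ and $m=\varphi(\xi)$ on $\rho=3/2$. Here $\varphi$ is $C^1$ with $\varphi'>0$, matches $m_2$ to first order at $\xi_1$, and has $\varphi(\xi_2)=n(3/2)$. If $X$ is frozen at $X_0$, the solutions of the first equation lie between $m_2|_{\xi=\xi_1}$ and $n$. They remain bounded, and depend on $X$ in a Lipschitz way, for $X$ uniformly near $X_0$. So for small $\xi_2-\xi_1$ the second equation defines a contraction for $X$. The solution satisfies $X=X_0+O(\xi_2-\xi_1)$, and $m=n+O(\xi_2-\xi_1)$ on $\xi=\xi_2$, uniformly in $\varphi$. Fix $\xi_2$ so that $m>0$ and $m_\rho<0$ on $\xi=\xi_2$.

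The derivative $m_\xi$ is continuous. By \eqref{null} it solves a linear equation in $\rho$, with coefficients bounded independently of $\varphi$. So it matches $\pa_\xi m_2$ on $\xi=\xi_1$, and it is positive on $\xi=\xi_2$ if $\varphi'(\xi_2)$ is chosen large.

\emph{Step 3.} We solve \eqref{null} in the direction of increasing $x$, first in the triangle $\xi_2\le\xi\le\rho\le3/2$ and then in $\rho\ge3/2$. On $t=1$ we prescribe a continuous, compactly supported $m_\xi\ge0$ which matches the value at $x=\xi_2$. On $t=0$ we prescribe $m_\rho=0$. The data are compatible at the corners. Integration along characteristics gives a $C^1$ continuation, as long as $m$ stays bounded.

While $m\ge0$, \eqref{null} is a cooperative linear system for $(-m_\rho,m_\xi)$ with nonnegative incoming data. So the last two inequalities of \eqref{signs} persist. In turn they bound $m$. Indeed, $m$ is nondecreasing along $t=0$ and along the lines $\rho=\mathrm{const}$, which gives a positive lower bound. It is nonincreasing along the lines $\xi=\mathrm{const}$, and $m_x\le m_\xi$ on $t=1$, which gives an upper bound. Thus the solution exists for all $x$, is bounded, and satisfies \eqref{signs} in these two regions.

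At $t=0$ we obtain $m^\pm\ge0$. For $\rho\ge3/2$ we have $(m_\xi)_\rho\ge-mm_\xi/4$. By the choice of $\xi_1$, this gives $m^->0$ at $t=0$ for $x\le1+\xi_1$.

\emph{Step 4.} At $t=0$ and for $x\ge1/2$ we have $m^+=0$, and $m^-=2m_x\ge0$ is integrable. Let $M=\sup_xm(x,1)$. Take $x_0$ large. Multiply the initial value of $m^-$ by a cutoff with values in $[0,1]$, equal to $1$ for $x\le x_0+3$ and to $0$ for $x\ge x_0+4$. Solve the Cauchy problem in $x\ge x_0+t$.

While $|m|\le M+1$, the $L^1$ and $L^\infty$ norms of $(m^+,m^-)$ grow at most by the factor $e^{M+1}$. The $L^1$ norm is initially as small as we wish. So $m$ stays close to its constant value at $+\infty$, which lies in $[0,M]$. Hence the solution exists up to $t=1$. It agrees with the previous one for $x_0+t\le x\le x_0+3-t$. We glue the two solutions and take the odd extension.
\end{proof}

We now fix some notation, depending on a large constant $\ell_0$. Let $\Omega=\{0<s\le1,\ \rho\le R\}$. On $\Omega$ put
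$$z=\frac{|x|}\rho,\qquad\ell=\ell_0+\log\frac R\rho,\qquad K=\frac1{10}\log\ell,\qquad A=\log\log K .$$
The functions $\ell,K,A$ of $\rho$ are decreasing and tend to infinity as $\rho\to0$. They vary slowly: the derivatives of $\log\ell$, $K$ and $A$ with respect to $\log\rho$ are at most $1/\ell_0$ in modulus. Until Lemma \ref{rest}, constants $C$ do not depend on $\ell_0$ unless this is indicated.

We shall prescribe $m^-$ on the characteristic $x=s+\xi$ near the level $s=\varsigma(\xi)$, where
$$\varsigma(\xi)=\begin{cases}|\xi|,&-1<\xi<0,\\ \min\{1,K(\xi)\xi\},&0<\xi<1,\\ 1,&|\xi|\ge1.\end{cases}$$
We take $\ell_0$ so large that $\varsigma=1$ for $\xi\ge\xi_1/2$. To avoid time derivatives later on, we replace this curve by horizontal pieces. Let $(\chi_j)$ be a smooth partition of unity on $\R\setminus\{0\}$ with bounded overlap. We take supports of length comparable to $\min\{1,|\xi|^3\}$, so that each derivative of the $\chi_j$ is bounded near $0$ by a power of $1/|\xi|$. Put $s_j=\max_{\mathrm{supp}\chi_j}\varsigma$. If the supports are short enough,
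\begin{equation}\label{levels}
\varsigma(\xi)\le s_j\le\min\{1,\varsigma(\xi)+\xi^2/\ell_0\}\qquad\text{on }\mathrm{supp}\,\chi_j .
\end{equation}
Define
$$(B^\mp q)(\xi)=\sum_j\chi_j(\xi)\,q(\pm(s_j+\xi),s_j).$$
Where $\varsigma(\xi)=1$, $B^-q$ is simply the initial value of $q$ at $x=1+\xi$. We call $g(\xi)$ \emph{tempered} if it is smooth on $\R\setminus\{0\}$, vanishes for $|1+\xi|\ge R-1$, and each $g^{(k)}$, $k\ge0$, is bounded by a constant times a power of $1/|\xi|$.

\begin{lemma}\label{app}
For large $\ell_0$ there is $\mb\in C^1(\{0<s\le1\})$, odd in $x$ and equal to $\overline M\,\mathrm{sgn}\,x$ outside $\Omega$ for some $\overline M>0$, such that:
\begin{enumerate}
\item $\rho|\mb|+\rho^2|\nabla\mb|\le A$ on $\Omega$, and the $C^1$ norm of $\mb$ on $|x|\ge\xi_1/2$ is at most $C$;
\item $E:=\mb_{tt}-\mb_{xx}-\mb\,\mb_x$ is continuous, and $|E|\le\ell^{-9/10}\rho^{-3}$ on $\Omega$;
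\item $\mb(s,s)\ge2(\kappa_0(s)+1)/s-C$ for a continuous function $\kappa_0\ge2$, and both $\kappa_0(s)$ and $s^2\mb_x(0,s)$ tend to infinity as $s\to0$;
\item $B^-\mb^-=B^+\mb^+$ is tempered;
\item at $t=0$ we have $\mb^\pm\ge0$ on $\R$, and $\mb^-\ge1/C$ on $[0,1+\xi_1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varrho=(x^2+s^2)^{1/2}$. Choose a smooth nonincreasing function $\kappa(\varrho)$, equal to $2$ for $\varrho\ge\xi_1/4$ and tending to infinity as $\varrho\to0$. We let it grow so slowly that two conditions hold. Its first two derivatives with respect to $\log\varrho$ are at most $1/\ell(\varrho)$ in modulus. On the unit half circle, the quantities $\pa_\kappa^im_\kappa$, $\pa_\kappa^i\nabla m_\kappa$ ($i\le2$) and $\nabla^2m_\kappa$, taken at $\kappa=\kappa(\varrho)$, are bounded by $A(\varrho)^{1/2}$. Such a choice is possible because $\int^\infty d\ell/\ell=\infty$ and $A\to\infty$.

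Put $\tilde m=m_{\kappa(\varrho)}$ for $\varrho\le\xi_1/2$ and $\tilde m=m_*$ elsewhere. Every term of the error contains a derivative of $\kappa(\varrho)$. By homogeneity the error is $O(A\ell^{-1}\rho^{-3})$. So $\tilde m$ satisfies (1), (2), (3) and (5), with $\kappa_0(s)=\kappa(\sqrt2s)$, and the bounds by $A$ and $\ell^{-9/10}\rho^{-3}$ hold with an extra factor $1/2$.

The function $\tilde g=B^-\tilde m^-$ is continuous on $\R\setminus\{0\}$ and vanishes for $|1+\xi|\ge R-2$. Near $0$ it is locally Lipschitz, and $\tilde g,\tilde g'$ are bounded by a power of $1/|\xi|$. Decompose it dyadically. Convolve the piece at $|\xi|\sim2^{-n}$ with a nonnegative kernel of width $\eta2^{-n_0|n|}$, where $n_0$ is large and fixed. We get a tempered $g$ with $\sup|g-\tilde g|/|\xi|\to0$ as $\eta\to0$. Moreover $g\ge0$ outside $[-1,\xi_1]$, since $\tilde g\ge0$ near the closure of that set.

Let $2H'=g-\tilde g$, $H(0)=0$, and add a free wave:
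$$\mb=\tilde m+H(x-s)-H(-x-s).$$
Then $\mb^-=\tilde m^-+2H'(\xi)$, so $B^-\mb^-=g$. At $t=0$ and outside $[0,1+\xi_1]$ we have $\mb^-=g(x-1)\ge0$. The other properties persist for small $\eta$, because $\|H\|_{C^1}\to0$. Finally $\overline M>0$ by (5).
\end{proof}

\section{Blow-up solutions}

We correct $\mb$ to an exact solution. For $N=0,1,2,\dots$ define on $\Omega$
$$\Phi_N=\frac{e^{Kz}}{\ell^{1/2}\rho^2}\exp\int_s^1\min\{N,\kappa_0(s')-2\}\frac{ds'}{s'},
\qquad \varpi=\rho^{-1/4}s^{-3/4}t^{-1/2}.$$
Note that $\rho^2\Phi_0\le\ell^{-2/5}$ and $\varpi\ge1/\rho$. Since $\kappa_0\to\infty$, $\Phi_N$ is comparable to $s^{-N}\Phi_0$, with constants depending on $N$ and $\ell_0$. So a function on $\Omega$ is bounded by a power of $1/s$ exactly when it is $O(\Phi_N)$ for some $N$.

Let $h^-=K^{1/2}$ for $x>0$ and $h^-=1$ for $x\le0$, and let $h^+(x,s)=h^-(-x,s)$. Let $\mathcal X_N$ be the Banach space of pairs $q=(q^+,q^-)$, continuous on $\{0<s\le1\}$ and zero outside $\Omega$, with norm
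$$\|q\|_{\mathcal X_N}=\max_\pm\,\sup_\Omega\frac{|q^\pm|}{h^\pm\Phi_N}.$$

For a continuous coefficient $c$, consider the scalar problem
\begin{equation}\label{tr}
(\pa_t-\pa_x)q=\tfrac12cq+f,\qquad B^-q=g .
\end{equation}
On the line $x=s+\xi$, $\xi\ne0$, its unique solution is
\begin{equation}\label{form}
q=\sum_j\theta_j(\xi)\Big(G(s,s_j)g(\xi)+\int_s^{s_j}G(s,s')f(s'+\xi,s')\,ds'\Big),
\end{equation}
where
$$G(s,s')=\exp\Big(\frac12\int_s^{s'}c(\tau+\xi,\tau)\,d\tau\Big),\qquad
\theta_j=\frac{\chi_jG(s_j,1)}{\sum_i\chi_iG(s_i,1)}.$$
The $\theta_j$ are nonnegative and add up to $1$. We write $T_c^-f$ for the solution with $g=0$.

\begin{lemma}\label{trans}
Let $\ell_0$ be large, independently of $N$, and let $|c-\mb|\le\ell^{-1/8}\varpi$ on $\Omega$.
\begin{enumerate}
\item If $f$ is continuous, vanishes outside $\Omega$, and $|f|\le(A/\rho+\ell^{-1/8}\varpi)h^+\Phi_N$, then $|T_c^-f|\le K^{-1/4}h^-\Phi_N$.
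\item Let $f=0$. If $g$ is continuous on $\R\setminus\{0\}$, vanishes for $|1+\xi|\ge R-1$, and $|g|\le|\xi|^{-n}$, then $|q|\le C(n,\ell_0)\Phi_{2n+2}$.
\end{enumerate}
In both cases the solution vanishes outside $\Omega$ and extends continuously to $\xi=0$.
\end{lemma}
\begin{proof}
At a point outside $\Omega$ we have $s_j=1$, and the whole segment of integration lies outside $\Omega$. So $q=0$ there. Now fix a point of $\Omega$ and $j$ with $\chi_j(\xi)\ne0$. Write $\Phi=\Phi_N$. Primes denote values at a point $(s'+\xi,s')\in\Omega$ with $s'$ between $s$ and $s_j$. There are three cases.

\emph{(a) $s_j<s$.} Here $x>0$, $x'\ge0$, $s'\ge|\xi|$ and $s'\le\rho'\le3s'$. By Lemma \ref{app}, for $s'\le\tau\le s$,
$$\mb(\tau+\xi,\tau)\ge\frac{2(\kappa_0(\tau)+1)}\tau-C-\frac{A(s')|\xi|}{\tau^2}.$$
The integral of $\varpi$ over this segment is at most $C+C\log(s/s')$. Hence
$$G(s,s')\le Ce^{A(s')/2}\Big(\frac{s'}s\Big)^{3-1/8}\exp\Big(-\int_{s'}^s(\kappa_0-2)\frac{d\tau}\tau\Big).$$
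We have $z'=\frac12+\frac\xi{2\rho'}$. So $z'\le z$ if $\xi<0$. If $\xi>0$, then $s'\ge K(\xi)\xi$ and $K'\le K(\xi)$, so $K'z'\le K'z+1/4$. By slow variation,
$$G\Phi'\le Ce^A(s'/s)^{3/4}\Phi .$$
Since $h^+=1$ on the segment, the integral in \eqref{form} is at most $CAe^A\Phi$ in modulus. This is less than $K^{1/4}\Phi=K^{-1/4}h^-\Phi$.

\emph{(b) $s\le s_j$ and $\xi<0$.} For $s'\le|\xi|$ we have $\rho'=|\xi|$ and $z'=1-s'/|\xi|$. By \eqref{levels}, on the whole segment $|\xi|\le\rho'\le2|\xi|$ and $z'=1-s'/|\xi|+O(1/K)$. The segment has length at most $2|\xi|$, and $\int\varpi'\,ds'\le C$. Therefore $G\le Ce^A$ and
$$G\Phi'\le Ce^Ae^{-K(s'-s)/|\xi|}\Phi .$$
The integral is at most $Ce^AK^{1/2}(A/K+\ell^{-1/8})\Phi\le K^{-1/4}\Phi$.

\emph{(c) $s\le s_j$ and $\xi>0$.} Here $x,x'>0$ and $\xi\le\rho\le\rho'\le5K(\xi)\xi$. It follows that $K'\le K\le K(\xi)\le2K$. Put
$$y=K(z-z')=\frac{K\xi}{2\rho}-\frac{K\xi}{2\rho'}\ge0 .$$
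Since $K\xi/(2\rho')\ge1/20$, we have $\rho'/\rho\le1+20y$ and $ds'/\rho'\le10\,dy$. Also $\varpi'\le C/\rho'$ for $\xi\le s'\le1/2$, and the integral of $\varpi'$ over the other values of $s'$ is at most $C$. Hence $G\le C(\rho'/\rho)^{A/2}$ and
$$G\Phi'\le C(1+20y)^Ae^{-y}\Phi .$$
For large $A$, both the supremum and the integral over $y>0$ of $C(1+20y)^Ae^{-y}$ are at most $e^{A^2}$. So the integral in \eqref{form} is at most $CAe^{A^2}\Phi\le K^{1/4}\Phi$.

This proves (1). As $\xi\to0$ with $s$ bounded below, we are in case (a) and $s_j\to0$. Continuity follows by dominated convergence.

In all three cases $G\Phi'\le e^{A^2}\Phi$. With constants depending on $N$ and $\ell_0$, we have $s_j\le C|\xi|^{1/2}$, hence $1/\Phi'\le C|\xi|^{N/2}$ at $s'=s_j$, and also $e^{A^2}\le C/s$. Taking $N=2n+1$ we get $|q|\le C|\xi|^{1/2}\Phi_{2n+2}$. This proves (2) and the continuity.
\end{proof}

Since $\mb$ is odd, reflection in $x$ gives the same result, with $h^+$ and $h^-$ exchanged, for
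$$(\pa_t+\pa_x)q=-\tfrac12cq+f,\qquad B^+q=g .$$
We denote the solution with $g=0$ by $T_c^+f$.

Let $\mathcal Y$ be the Banach space of functions $w\in C^1(\{0<s\le1\})$ which vanish outside $\Omega$ and at the point $x=t=0$, with norm $\|w\|=\|(w^+,w^-)\|_{\mathcal X_0}$.

\begin{lemma}\label{inv}
Every $w\in\mathcal Y$ satisfies $|w|\le C\rho\Phi_0\|w\|$. For large $\ell_0$ there is a linear operator $\mathcal L$ with the following property. If $F$ is continuous, vanishes outside $\Omega$, and $|F|\le\ell^{-1/4}\varpi\Phi_0$, then $w=\mathcal LF\in\mathcal Y$ satisfies
\begin{equation}\label{lw}
w_{tt}-w_{xx}-(\mb w)_x=F
\end{equation}
and $\|w\|\le1$. The functions $B^\pm w^\pm$ are smooth and supported in $[\xi_1/2,\xi_1]$.
\end{lemma}
\begin{proof}
For $q\in\mathcal X_0$, let $Iq$ be the integral of the form $\frac12(q^-+q^+)dx+\frac12(q^--q^+)dt$ along the following path from $x=t=0$. First move along $x=0$ if $\rho\le1$, or along $t=0$ if $\rho>1$, until the required value of $\rho$ is reached. Then move along $\rho=\mathrm{const}$.

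On the axis $h^\pm=1$ and $z=0$, so that part contributes at most $C\ell^{-1/2}\rho^{-1}\|q\|_{\mathcal X_0}$. On the other parts $z$ increases, and the length element is at most $C\rho\,dz$. Integrating $e^{Kz}$ gains a factor $1/K$, which compensates for $h^\pm$. Thus $|Iq|\le C\rho\Phi_0\|q\|_{\mathcal X_0}$ on $\Omega$. This proves the first claim.

Consider the system
$$q^\mp=\pm T^\mp_{\mb}\big(\tfrac12\mb\,q^\pm+\mb_xIq+F\big).$$
By Lemma \ref{trans}, its linear part has norm at most $CK(R)^{-1/4}\le1/2$ on $\mathcal X_0$. So it has a unique solution, and $\|q\|_{\mathcal X_0}\le\ell_0^{-1/8}$. Since $(\pa_t-\pa_x)q^-=-(\pa_t+\pa_x)q^+$, the form above is closed. Hence $\tilde w=Iq$ is $C^1$, has $\tilde w^\pm=q^\pm$, and solves \eqref{lw}. To the right and to the left of $\Omega$ it equals constants $c_+$ and $c_-$, with $|c_\pm|\le C\ell_0^{-2/5-1/8}$.

To remove these constants, fix a smooth function $\phi$ equal to $0$ for $x\le1+\xi_1/2$ and to $1$ for $x\ge1+\xi_1$. Let $w_1$ solve \eqref{lw} with $F=0$, and with $w_1=\phi$, $\pa_tw_1=\phi'$ at $t=0$. By finite speed of propagation, $w_1=0$ for $\xi\le\xi_1/2$ and $w_1=1$ to the right of $\Omega$. By Lemma \ref{app}(1) its $C^1$ norm is at most $C$, so $\|(w_1^+,w_1^-)\|_{\mathcal X_0}\le C\ell_0^{1/2}$. Also $B^+w_1^+=0$ and $B^-w_1^-=2\phi'(1+\xi)$. The function
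$$\mathcal LF=\tilde w-c_+w_1(x,s)-c_-w_1(-x,s)$$
has the required properties, since its norm is at most $C\ell_0^{1/10-1/8}$.
\end{proof}

We now estimate $r$. Fix $\cP$ and $\psi_0$, admissible and with $\psi_0$ smooth near $x_*$. For $w\in\mathcal Y$ put $m=\mb+w$. Define $(u,v)$ by \eqref{pot}, return to the original variables, and extend $(u,v)$ by zero to the network. This is possible for small $\ep$. Let $\psi$ solve the third equation of \eqref{sys} with \eqref{bcp} and initial value $\psi_0$. Then \eqref{pot} defines a function $r=r[w]$ on the rescaled arc, and it satisfies \eqref{req}.

Let $\mathcal C^k$ be the class of functions whose $x$-derivatives of orders $0,\dots,k$ are continuous on $\{|x|\le2R,\ 0<s\le1\}$ and bounded there by a constant times a power of $1/s$.

\begin{lemma}\label{rest}
Let $\|w\|,\|\tilde w\|\le1$ and let $\ep$ be small. Then on $\Omega$
$$|r[w]|\le C'\ep^{1/2}\rho^{1/4}\varpi,\qquad|r[w]-r[\tilde w]|\le C'\ep^{1/2}\rho^{1/4}\varpi\,\|w-\tilde w\|,$$
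where $C'$ may depend on $\ell_0$ and on the data, but not on $\ep$. If $m^\pm\in\mathcal C^{k}$, then $r[w]\in\mathcal C^{k+1}$.
\end{lemma}
\begin{proof}
At each time, $\|m\|_\infty+\|\nabla m\|_1\le C's^{-5/4}$. Lemma \ref{par}, after rescaling, gives $|r|\le C's^{-5/4}$ on the whole arc.

Let $\zeta(x)=\zeta_0(\ep x)$. Here $\zeta_0$ is a fixed even cutoff, equal to $1$ near $0$, whose support corresponds to a part of the arc where $\psi_0$ is smooth. On the whole line,
$$(\pa_t-D_\ep\pa_x^2+b_\ep)(\zeta r)=-m_t-b_\ep\zeta m-2D_\ep(\zeta'r)_x+D_\ep\zeta''r .$$
We apply Duhamel's formula at a point with $|x|\le2R$. The term $m_t$ contributes at most
$$C'\int_0^t\big(D_\ep(t-\tau)\big)^{-1/2}(1-\tau)^{-5/4}d\tau\le C'\ep^{1/2}s^{-3/4}.$$
The term $b_\ep\zeta m$ contributes at most $C'\ep s^{-1/4}$. The last two terms are supported at a distance of order $1/\ep$. There the heat kernel and each of its $x$-derivatives are $O\big(\exp(-1/(C'\ep(t-\tau)))\big)$. Since $1-\tau\ge t-\tau$, their contribution is $O(\ep)$, together with each of its $x$-derivatives.

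The initial value of $\zeta r$ is $-\overline M\zeta\,\mathrm{sgn}\,x$, plus a bounded function supported in $|x|\le R$, plus the term $-\zeta\psi_x(\cdot,1)=O(\ep)$. The first function is odd and bounded. So each of the first two contributes at most $C'(D_\ep t)^{-1/2}$.

This proves the first estimate, since $\rho^{1/4}\varpi=s^{-3/4}t^{-1/2}$. The map $w\mapsto r[w]$ is affine, and the same argument for its linear part gives the second estimate. For the last claim, note that $m\in\mathcal C^{k+1}$. In the term $m_t$, put $k$ derivatives on $m_t$ and one on the heat kernel.
\end{proof}

The next theorem is stated in the original variables. It does not assume \eqref{conn}.

\begin{theo}[Blow-up]\label{blow}
Let $x_*$ be an interior point of an arc $I_i$ with $a_i>0$. Let $\cW\equiv0$, and let $\cP$ and $\psi_0$ be any admissible data with $\psi_0$ smooth near $x_*$. Then for every sufficiently large $\mu$ there exist $u_0,v_0\in C_c^\infty(I_i)$ with
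$$|v_0|\le u_0,\qquad\int u_0=\mu,$$
whose solution has the finite maximal existence time $T=c_0D_i/(a_i\mu)$. Here $c_0$ is an absolute constant. As $t\uparrow T$,
$$(T-t)^2\,u(x_*,t)\to+\infty,\qquad (T-t)\,\|u(t)\|_1\to+\infty .$$
\end{theo}
\begin{proof}
\emph{Step 1: existence.} The function $m=\mb+w$ solves \eqref{meq} if $w=\mathcal LF(w)$, where
$$F(w)=-E+ww_x+r[w]\,m_x-\beta_\ep m_t .$$
Let $\|w\|\le1$. By Lemmas \ref{app}, \ref{inv} and \ref{rest},
$$\frac{|F(w)|}{\ell^{-1/4}\varpi\Phi_0}\le CK^{1/2}\ell^{-3/20}+C'\ep^{1/2}\rho^{1/4}A\ell^{3/4}.$$
The same bound, multiplied by $\|w-\tilde w\|$, holds for $F(w)-F(\tilde w)$. Fix an absolute constant $\ell_0$ so large that the first term is at most $1/4$. For all small $\ep$ the second term is at most $1/4$ too. Then $\mathcal LF$ is a contraction of the unit ball of $\mathcal Y$. Let $w$ be its fixed point.

\emph{Step 2: smoothness.} Put $c=m+\zeta r$. For $\ell_0$ large and then $\ep$ small, both $c+\beta_\ep$ and $c-\beta_\ep$ satisfy the hypothesis of Lemma \ref{trans}. Equation \eqref{meq} reads
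$$(\pa_t\mp\pa_x)m^\mp=\pm\tfrac12(c\mp\beta_\ep)m^\mp\pm\tfrac12(c\pm\beta_\ep)m^\pm .$$
The data $B^\pm m^\pm$ are tempered, by Lemmas \ref{app} and \ref{inv}. So $q=(m^+,m^-)$ satisfies
$$q=q_0+\mathcal Kq,\qquad(\mathcal Kq)^\mp=\pm\tfrac12T^\mp_{c\mp\beta_\ep}\big((c\pm\beta_\ep)q^\pm\big),$$
where $q_0$ solves the two transport problems with these data and no source. By Lemma \ref{trans}, $\mathcal K$ has norm at most $1/2$ on \emph{every} $\mathcal X_N$. Since $q\in\mathcal X_1$, the iterates $q_{n+1}=q_0+\mathcal Kq_n$ converge to $q$ in $\mathcal X_N$ for large $N$.

We have $q\in\mathcal C^0$. Suppose that $q\in\mathcal C^{k-1}$. Then $c\in\mathcal C^k$ by Lemma \ref{rest}.

Consider \eqref{tr} with one of our coefficients, a tempered $g$, and $f\in\mathcal C^k$ vanishing outside $\Omega$. By \eqref{form}, its solution $y$ has $k$ continuous $x$-derivatives where $\xi\ne0$. There
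\begin{gather*}
(\pa_t-\pa_x)y_x=\tfrac12(c-\beta_\ep)y_x+f_x+\tfrac12c_xy,\\
B^-y_x=g'-\sum_j\chi_j'(\xi)\,y(s_j+\xi,s_j).
\end{gather*}
Since $s_j\ge\min\{1,|\xi|\}$, the new datum is bounded by a power of $1/|\xi|$. By Lemma \ref{trans}, $y_x$ extends continuously to $\xi=0$ and is bounded by a power of $1/s$. Repeating the argument gives $y\in\mathcal C^k$. The same holds for the reflected problem.

So every $q_n$ belongs to $\mathcal C^k$, and for $1\le i\le k$
$$\pa_x^iq_{n+1}=\mathcal K\pa_x^iq_n+e_{i,n}.$$
Here $e_{i,n}$ solves the transport problems with sources and data which are affine in the derivatives of $q_n,q_{n+1}$ of order less than $i$. Their coefficients do not depend on $n$, and are bounded by powers of $1/s$ and $1/|\xi|$ respectively. If these lower derivatives converge in some $\mathcal X_N$, then by Lemma \ref{trans} $e_{i,n}$ converges in $\mathcal X_{N'}$ for large $N'$. Since $\|\mathcal K\|\le1/2$ there, $\pa_x^iq_n$ converges as well. Induction on $i$ gives $q\in\mathcal C^k$.

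Thus $m^\pm\in\mathcal C^k$ for all $k$. In particular $u_0,v_0\in C_c^\infty(I_i)$. The pair $(u,v)$ is $C^1$ for $s>0$ and vanishes near all the vertices, so it satisfies \eqref{bcv}. Since $u\in C^1([0,T'];L^2)$ for $T'<\ep/\lambda_i$, linear parabolic theory puts $\psi$ in the class of Section 2. So $(u,v,\psi)$ is the solution with these data on $[0,\ep/\lambda_i)$.

\emph{Step 3: the initial data.} At $t=0$ and for $x\notin[0,1+\xi_1]$, we have $w^-=(B^-w^-)(x-1)=0$. On $[0,1+\xi_1]$ we have $|w^-|\le K^{1/2}\ell^{-2/5}$, which is less than $\mb^-$ for large $\ell_0$ by Lemma \ref{app}(5). The same holds for $w^+$ by reflection. Hence $u_0\pm v_0\ge0$.

Since $w$ vanishes outside $\Omega$, the mass in the original variables is exactly $\mu=2\overline M\lambda_iD_i/(a_i\ep)$. Every large $\mu$ is obtained in this way, and $\ep/\lambda_i=c_0D_i/(a_i\mu)$ with $c_0=2\overline M$.

\emph{Step 4: the singularity.} We have $|w_x(0,s)|\le s^{-2}$ and $|w|\le C/s$. By Lemma \ref{app}(3), both $s^2m_x(0,s)$ and $s\,(m(s,s)-m(0,s))$ tend to infinity as $s\to0$. These give the two limits in the statement, and they show that $T=\ep/\lambda_i$ is the maximal time.
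\end{proof}

\begin{rema}
Consider an acyclic network satisfying \eqref{conn}, for instance an interval, with $\ab>0$ and $\cW\equiv0$. Fix any smooth $\psi_0$ and any compatible $\cP$ having a limit at infinity. If $|v_0|\le u_0$, then $N_1\le3\mu$. So Theorems \ref{global} and \ref{blow} give two masses $0<\mu_1\le\mu_2$. For $\mu<\mu_1$, all admissible data with $|v_0|\le u_0$, however concentrated, yield global solutions which converge to equilibrium. For every $\mu>\mu_2$, some smooth data of this kind blow up.

We do not determine the optimal values of $\mu_1$ and $\mu_2$, and we do not claim that the blow-up is stable. Since the mass is conserved while $\|u\|_1$ diverges, the density of Theorem \ref{blow} becomes negative somewhere before the time $T$. By Proposition \ref{cont}, no solution can blow up while the inequality $|v|\le u$ persists.
\end{rema}

\end{document}
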